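\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathbf N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\title{Extensions of Number Fields with Prescribed Automorphism Group and Two Ramified Places}
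\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field and $G$ a finite group. Entin conjectured that $G\cong\Aut(K/F)$ for some finite extension $K/F$ ramified over at most one place of $F$, and proved that $4[F:\Q]$ places are enough. We prove unconditionally that two places are enough, for every $F$ and $G$. Both places are finite and the ramification is tame. We deduce this from a realization over $F$, with the same ramification, of alternating groups of arbitrarily large degree. The proof combines an explicit family of covers having four branch points with a theorem over number fields on simultaneous prime values of a linear polynomial and a polynomial of Friedlander--Iwaniec type.
\end{abstract}

\maketitle

\section{Introduction}

For a number field $F$ and a finite group $\Gamma$, let $r_F(\Gamma)$ be the least number of places of $F$, infinite places included, that ramify in a Galois extension of $F$ with group $\Gamma$. Determining this number is the Minimal Ramification Problem. Boston and Markin \cite{BM} conjectured its value for $F=\Q$; their conjecture gives $r_\Q(S_n)=r_\Q(A_n)=1$ for $n\ge5$. Bary-Soroker and Schlank \cite{BS} proved that $r_\Q(S_n)\le4$. For a general $\Gamma$ it is not known whether any Galois extension with group $\Gamma$ exists.

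Existence is no longer an obstacle if the extension need not be Galois. Every finite group is $\Aut(K/F)$ for some finite $K/F$, by work of E.~Fried and Koll\'ar \cite{FK} and M.~Fried \cite{Fr} for $F=\Q$, and of Takahashi \cite{Ta} in general. Entin \cite{En} asked how little ramification such an extension can have.

\begin{conj}[Entin]\label{conj}
For every number field $F$, every finite group is the automorphism group of a finite extension of $F$ in which at most one place of $F$ ramifies.
\end{conj}

The main theorem of \cite{En} bounds the number of places needed by $\liminf_n\min(r_F(S_n),r_F(A_n))$. From it Entin obtained the unconditional bound $4[F:\Q]$, and Conjecture \ref{conj} under Schinzel's Hypothesis H. He suggested that a Green--Tao theorem for number fields, of the kind proved by Kai \cite{Kai23}, might give $[F:\Q]+3$. We prove a bound that is independent of $F$ and exceeds the conjectured one by one.

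\begin{thm}\label{thm:main}
Let $F$ be a number field and $G$ a finite group. There are infinitely many non-isomorphic finite extensions $K/F$ with $\Aut(K/F)\cong G$ that are ramified over at most two places of $F$. They can be chosen tamely ramified, and unramified over the infinite places and over any given finite set of places.
\end{thm}

This follows from a result on the Minimal Ramification Problem itself.

\begin{thm}\label{thm:An}
Let $F$ be a number field and $n$ a positive multiple of $8$ such that $1-n$ is not a square in $F$. Then $r_F(A_n)\le2$. More precisely, let $S$ be a finite set of places of $F$ containing the infinite ones, and let $F'/F$ be finite. Then there is a tamely ramified $A_n$-extension of $F$, linearly disjoint from $F'$, ramified over at most two places, neither of them in $S$.
\end{thm}

In particular, whenever $8\mid n$ there are totally real $A_n$-extensions of $\Q$ with at most two ramified primes. The two primes in Theorem \ref{thm:An} are supplied by the following result.

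\begin{thm}\label{thm:primes}
Let $F$ be a number field and $d\in\Z$ a non-square in $F$. Let $A,B\in\Z[s,e]$ be forms of degrees $j$ and $j-1\ge1$ with nonzero resultant, and put
\[Q=x^2-de^2y^4,\qquad L=B(s,e)x+A(s,e)y^2.\]
Let $N$ be a positive multiple of $(2j)!\,d\,\mathrm{Res}(A,B)$. For each prime $p\mid N$ and for $p=\infty$, let $\mathcal U_p\subset(F\otimes\Q_p)^2$ be an open set meeting $\Q_p^2$. Then there are $x,y,s,e\in\OO_F[1/N]$ with $ey\ne0$ such that $(x/ey^2,s/e)$ lies in every $\mathcal U_p$, and $Q$ and $L$ are both prime elements of $\OO_F[1/N]$.
\end{thm}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:An} in \S\ref{sec:main}, and Theorem \ref{thm:An} from Theorem \ref{thm:primes} in \S\ref{sec:An}. Theorem \ref{thm:primes} is proved in \S\S\ref{sec:primes}--\ref{sec:linear}.

\subsection{The method and earlier work}
As in \cite{BS}, we specialize a cover of the line at a point where the forms defining the branch points take prime values, and we remove the bad primes by local conditions. With the Green--Tao--Ziegler theorem this costs one prime for each rational branch point, so at least three. A cover with three rational branch points and a totally real fiber has dihedral or cyclic monodromy (cf.\ \cite[\S8.4]{Se}), so the real places add to the cost.

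Our covers have four branch points. Two are conjugate, and together they account for $Q$. The third has inertia of order two and costs nothing, because of the square $y^2$. The fourth accounts for $L$. The cover varies with a parameter $s/e$, which moves the fourth branch point while fixing the others, and its degenerations cause no further ramification. We can therefore first make $Q$ prime, and afterwards vary $s$ to make $L$ prime.

Prime values of $x^2+y^4$ over $\Z$ were found by Friedlander and Iwaniec \cite{FI98}; see \cite{HL,Xi} for extensions, also over $\Z$. We take from \cite{FI98} the reduction of a bilinear sum to a congruence modulo a determinant. Expansions of such congruences in multiplicative characters appear in \cite{FI22,Me}, and we compare a sparse sequence with a dense one as in \cite{HB}. Averaging over the small variable $e$ replaces the hardest part of \cite{FI98} by the large sieve, which makes a short proof over any number field possible. Our argument does not treat $e=1$.

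\subsection{The remaining place}
We do not prove Conjecture \ref{conj}. In our family the natural way to save another prime would be to make $L$ a square. For fixed $s,e$ this turns $Q$ into a binary quartic form, whose values are too sparse for the present method.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The deduction is the one in \cite{En}. It rests on a theorem of Entin and Tsang.

\begin{prop}[{\cite[Corollary 1.2]{ET}}]\label{prop:ET}
Given a finite group $G$, for every large enough $n$ the group $A_n$ has a subgroup $H$ with $N_{A_n}(H)/H\cong G$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a large prime $p\equiv7\pmod 8$ unramified in $F$, and put $n=p+1$. Then $1-n$ is not a square in $F$. Choose $H$ as in Proposition \ref{prop:ET}. We may assume $H\ne A_n$, taking $H=A_{n-1}$ if $G=1$. Repeated use of Theorem \ref{thm:An} gives infinitely many $A_n$-extensions $\widetilde K/F$ with the required ramification. The field $K=\widetilde K^H$ inherits the ramification properties, and $\Aut(K/F)\cong N_{A_n}(H)/H\cong G$. Since $A_n$ is simple, $\widetilde K$ is the Galois closure of $K/F$. Distinct $\widetilde K$ therefore give non-isomorphic extensions $K/F$.
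\end{proof}

\section{Alternating groups: proof of Theorem \ref{thm:An}}\label{sec:An}

\subsection{A family of polynomials}
Let $8\mid n$ and put $m=n-1$, $d=-m$. Define $C_i\in\Z[X]$ by $C_i(z+z^{-1})=z^i+z^{-i}$. We use the monic polynomials of degree $n$
\begin{align*}
g(X)&=\bigl(C_{n/2}(X)-kC_{n/2-1}(X)\bigr)^2-(t+2)(1+k^2-kX),\\
h_\lambda(z)&=z^m(z-k)-\lambda(1-kz).
\end{align*}
If $t=\lambda+\lambda^{-1}$, then $z^ng(z+z^{-1})=h_\lambda(z)h_{1/\lambda}(z)$ and $z^nh_\lambda(1/z)=-\lambda h_{1/\lambda}(z)$. So the roots of $g$ are the numbers $z+z^{-1}$, where $z$ runs over the roots of $h_\lambda$.

Let $k$ be transcendental. The equation $h_\lambda(z)=0$ says that $R(z)=\lambda$, where
\[R(z)=z^m\frac{z-k}{1-kz},\qquad \frac{zR'(z)}{R(z)}=m+\frac{1-k^2}{1+k^2-k(z+z^{-1})}.\]
Apart from $0$ and $\infty$, the function $R$ thus has two critical points $z_0^{\pm1}$. Both are simple, and
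\[z_0+z_0^{-1}=X_0:=\frac{n+(n-2)k^2}{mk},\qquad 1+k^2-kX_0=\frac{1-k^2}{d}.\]
Let $\lambda_0^{\pm1}$ be the critical values and put $t_0=\lambda_0+\lambda_0^{-1}$. Since $g(X_0)=0$ when $t=t_0$,
\begin{equation}\label{eq:t0}
t_0+2=\frac{d\gamma^2}{1-k^2},\qquad \gamma=C_{n/2}(X_0)-kC_{n/2-1}(X_0)\in\Q[k,k^{-1}].
\end{equation}
The function $\gamma$ has poles of order exactly $n/2$ at $k=0$ and $k=\infty$. It vanishes at $k=\pm1$, where $X_0=\pm2$. In particular $t_0$ is nonconstant and $\lambda_0\ne\lambda_0^{-1}$. Hence for $\lambda\neq0$ the polynomial $h_\lambda$ has at most one multiple root, and such a root is double.

As a polynomial in $\lambda$, the discriminant of $h_\lambda$ vanishes to order $n-2$ at $0$, simply at $\lambda_0^{\pm1}$, and nowhere else. As $\lambda\to0$, the roots are asymptotic to $k$ and to the $m$-th roots of $-\lambda/k$. This determines the constant factor:
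\begin{equation}\label{eq:disc}
\disc(h_\lambda)=\pm m^mk^n\lambda^{n-1}(t-t_0).
\end{equation}

The cover $g=0$ of the $t$-line is geometrically connected, because $g$ is linear in $t$ with coprime coefficients. Its inertia groups over $t=t_0,\infty,-2$ are generated by a transposition, an $m$-cycle, and a product of $n/2$ disjoint transpositions, respectively. Its geometric monodromy group is doubly transitive and contains a transposition, so it is $S_n$.

We now substitute
\begin{equation}\label{eq:subst}
k=\frac{r^2-1}{r^2+1},\qquad a=a(r)=\frac{d\gamma\,(r^2+1)}{4r},\qquad t=2-\frac{4(c-a)^2}{c^2-d},
\end{equation}
and regard $g$ as a polynomial over $\Q(c,r)$. By \eqref{eq:t0} we have $t_0+2=4a^2/d$. The function $a(r)$ vanishes at $r=0,\infty$. Its poles are $r=\pm1$, of order $n/2$, and $r=\pm\sqrt{-1}$, of order $n/2-1$. So $a(s/e)=eA_1/B_1$, where $A_1,B_1\in\Z[s,e]$ are forms of degrees $2n-3$ and $2n-2$, and $eA_1$ is coprime to $B_1$ over $\Q$. The forms
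\[A=-(e^2A_1^2+dB_1^2),\qquad B=2A_1B_1\]
have degrees $j=4n-4$ and $j-1$, and nonzero resultant. Define $Q$ and $L$ as in Theorem \ref{thm:primes}, and put $c=x/ey^2$, $r=s/e$. Direct calculation gives
\begin{equation}\label{eq:three}
t-2=-\frac{4(x-aey^2)^2}{Q},\qquad t+2=\frac{4e^2y^2L}{B_1^2Q},\qquad t-t_0=-\frac{4(ax-dey^2)^2}{dQ}.
\end{equation}
Call a value of $(c,r)$ \emph{admissible} if $k,a,t$ are defined there and $g$ is separable.

\subsection{Ramification}

\begin{prop}\label{prop:purity}
The splitting field of $g$ over $\Q(x,y,s,e)$ is unramified along every prime divisor of $\mathbb A^4_\Q$ other than $Q=0$ and $L=0$. Moreover, there is a positive integer $N_0$ with the following property. If $N_0\mid N$ and $x,y,s,e\in\OO_F[1/N]$ give an admissible $(c,r)$, then the splitting field of the specialization of $g$ over $F$ is unramified at all finite places prime to $N$, $Q$ and $L$.
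\end{prop}

\begin{proof}
For the first assertion we may work over $\overline\Q$. Let $v$ be the valuation of a prime divisor not dividing $QL$. Work in the maximal unramified extension of the completion at $v$, and denote residues by a bar. By \eqref{eq:three}, the integers $v(t\pm2)$ and $v(t-t_0)$ are even. Thus $t^2-4$ is a square, and $t=\lambda+\lambda^{-1}$ with $v(\lambda)\ge0$. It suffices to show that $h_\lambda$ splits. Either $\bar r$ is transcendental, or the divisor is a hyperplane $r=r_0$ with $r_0\in\mathbb P^1(\overline\Q)$.

Suppose that $v(k)=0$. Then $v(a)\ge0$, so $v(t)\ge0$ by \eqref{eq:three}, and $\lambda$ is a unit. We claim that $\bar h_\lambda$ has at most one multiple root, and that such a root is double. This was shown above if $\bar r$ is transcendental. If $r_0\in\{0,\infty\}$, then $\bar k=\pm1$ and $\bar h_\lambda=(z-\bar k)(z^m+\bar k\bar\lambda)$, and the claim is clear. For the other $r_0$, the residue $\bar k\ne0,\pm1$ is constant and $\bar t$ is transcendental by \eqref{eq:subst}, so $\bar h_\lambda$ is separable. By Hensel's lemma, $h_\lambda$ is now a product of linear factors and at most one quadratic factor. Its discriminant has even valuation by \eqref{eq:disc}, so it splits.

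Suppose that $r_0=\pm1$. Then $v(k)=1$ and $v(a)=-n/2$. By \eqref{eq:subst}, $u=\lambda/k^n$ is a unit whose residue is a constant multiple of $\bar c^2-d$, hence transcendental. The polynomial $k^{-n}h_\lambda(kz)$ reduces to the separable polynomial $z^n-z^{m}-\bar u$, so it splits.

Suppose finally that $r_0=\pm\sqrt{-1}$. Then $v(k)=-1$ and $v(a)=1-n/2$, and in the same way $u=\lambda k^{n-2}$ is a unit with transcendental residue. The polynomial $k^{n-2}h_\lambda(z/k)$ reduces to the separable polynomial $-z^{m}+\bar u(z-1)$. So $n-1$ of its roots lie in our field, and hence all of them do.

By Zariski--Nagata purity, the normalization of $\operatorname{Spec}\Q[x,y,s,e,1/QL]$ in the splitting field is finite \'etale. For a suitable $N_0$ it extends to a finite \'etale cover of $\operatorname{Spec}\Z[x,y,s,e,1/N_0QL]$. As $g$ is monic, its roots are regular functions on the cover wherever $k$ and $t$ are regular. So a specialization of $g$ splits in the residue field of any point of the corresponding fiber. This gives the second assertion.
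\end{proof}

In the language of \cite{BS}, the next proposition says that no place is universally ramified.

\begin{prop}\label{prop:local}
For every $p\le\infty$ there is an admissible $(c,r)\in\Q_p^2$ at which $g$ splits over an unramified extension of $\Q_p$ (over $\R$ if $p=\infty$).
\end{prop}

\begin{proof}
Suppose that $p=\infty$ or $p\nmid n$, and put $u=1/2$ or $u=p$ respectively. Let $r\to1$ and $c=a(r)/(1-u)$. Then $k\to0$, $a\to\infty$ and $t\to2-4u^2$, so $g$ tends to the separable polynomial $C_n(X)-2+4u^2$. If $p=\infty$, all roots of this limit are real. If $p$ is finite, they are the numbers $z+z^{-1}$ with $z^n=1-2u^2+2u\sqrt{u^2-1}$. These are unramified because $p\nmid 2n$. The algebra defined by a separable polynomial over a local field is locally constant in the coefficients, so any $r\neq1$ close to $1$ will do.

Suppose that $p\mid n$. Since $8\mid n$, the number $d=1-n$ is a square in $\Q_p$. Fix $r\in\Q_p$ with $k\ne0,\pm1,\infty$ and $a^2\ne d$. As a function of $c$, the quantity $t$ has a simple pole at $\sqrt d$, so it takes every value in $\Q_p$ of large enough absolute value. We may therefore arrange that $t=\lambda+\lambda^{-1}$ with $\lambda=kp^{im}$ and $i$ large; the point is then admissible. The polynomial $\lambda^{-1}h_\lambda(p^iz)$ reduces modulo $p$ to $-z^m-1$, which is separable. So $n-1$ roots of $h_\lambda$ are unramified, and hence all are.
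\end{proof}

\begin{prop}\label{prop:group}
The Galois group of $g$ is $A_n$, both over $\Q(c,r)$ and over $\overline\Q(c,r)$.
\end{prop}

\begin{proof}
The group over $\overline\Q(t,r)$ is $S_n$, and $\overline\Q(c,r)$ is a quadratic extension of this field. So both groups contain $A_n$. The inertia groups along $Q=0$ and $L=0$ come from those over $t=\infty$ and $t=-2$, and consist of even permutations. With Proposition \ref{prop:purity}, this shows that $\disc(g)$ has even order along every prime divisor of $\mathbb A^4_\Q$. It is therefore a square times a constant $q\in\Q^\times$. By Proposition \ref{prop:local}, $\Q(\sqrt q)/\Q$ is everywhere unramified, so $q$ is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:An}]
By Proposition \ref{prop:group} and Hilbert's Irreducibility Theorem \cite[Corollary 12.2.3]{FJ}, there is an admissible $(c_1,r_1)\in\Q^2$ at which $g$ has Galois group $A_n$ over $F'$. By Chebotarev's theorem, choose three primes of $F'$ whose Frobenius elements are an $(n-1)$-cycle, a $3$-cycle and a permutation without fixed points. We take them over distinct rational primes $p_1,p_2,p_3$ at which this specialization is integral and has unit discriminant.

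Let $N$ be as in Theorem \ref{thm:primes}, and divisible by $N_0p_1p_2p_3$ and by the finite places in $S$. To $p_1,p_2,p_3$ attach the point $(c_1,r_1)$. To the other $p\mid N$ and to $p=\infty$ attach the points of Proposition \ref{prop:local}. Let $\mathcal U_p\subset(F\otimes\Q_p)^2$ be a neighborhood of the attached point, consisting of admissible points, on which the isomorphism class of $(F\otimes\Q_p)[X]/(g)$ is constant.

Specialize $g$ at a point given by Theorem \ref{thm:primes}, and let $\widetilde K$ be its splitting field over $F$. By the choice of the $\mathcal U_p$, the extension is unramified at infinity and at the places dividing $N$. By Proposition \ref{prop:purity}, only the two primes generated by $Q$ and $L$ can ramify. The ramification is tame because $n!\mid N$. The Galois group over $F'$ contains the three prescribed cycle types. It is thus doubly transitive and contains a $3$-cycle, so it contains $A_n$. The Galois group over $F$ lies in $A_n$ by Proposition \ref{prop:group}. Hence both groups equal $A_n$, and $\widetilde K$ is linearly disjoint from $F'$.
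\end{proof}

\section{Prime values: proof of Theorem \ref{thm:primes}}\label{sec:primes}

\subsection{Notation and tools}
The notation of \S\ref{sec:An} is no longer in force. Put $\OO=\OO_F$, $D=[F:\Q]$ and $E=F(\sqrt d)$. For $K\in\{F,E\}$ write $K_\infty=K\otimes\R$, and let $\kappa_K$ be the residue of $\zeta_K$ at $1$. The \emph{size} $\|\xi\|$ is the largest archimedean absolute value of $\xi$, or of a coordinate of $\xi$ if it is a vector. We write $\Nm$ for the absolute norm, and $\mu,\Lambda,\tau,\varphi,\Omega$ for the usual arithmetic functions on ideals. We put $\vartheta(\fa)=\log\Nm\fa$ if $\fa$ is prime, and $\vartheta(\fa)=0$ otherwise. An element of $\OO$ is \emph{$P$-rough} if it has no prime ideal factor of norm at most $P$.

Let $T$ be a large parameter and define
\begin{gather*}
\ell=\log T,\qquad P_1=\exp((\log\ell)^2),\qquad P_{i+1}=\exp((\log P_i)^3)\quad(1\le i\le6),\\
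\eta=1/P_2,\qquad Z=P_3,\qquad H=P_4,\qquad Z'=P_5,\qquad Y=(T/H)^{1/2}.
\end{gather*}
Each term of $\ell,P_1,\dots,P_7$ exceeds every fixed power of the preceding one, and $P_7=\exp(\ell^{o(1)})$. Implied constants may depend on all fixed data, but not on $T$. We write $U\lessapprox V$ for $U\ll P_2^{O(1)}V$. A quantity is \emph{negligible} if it is $O(\ell^{-C})$ for every fixed $C$.

A nonzero ideal $\fa\subset\OO$ has a $\Z$-basis of size $\asymp(\Nm\fa)^{1/D}$. If principal, it has a generator all of whose conjugates have that order of magnitude. We use the resulting lattice point counts freely; for instance, $\fa$ has $O(X^D/\Nm\fa)$ nonzero elements of size at most $X$. For $X\ge3$ an ideal has $\ll(\log X)^{D}$ generators of size at most $X$. So the second moment of $\tau$ gives
\begin{equation}\label{eq:energy}
\#\{u\in\OO^4:\|u\|\le X,\ u_1u_2=u_3u_4\}\ll X^{2D}(\log X)^{O(1)}.
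\end{equation}
Huxley's large sieve \cite{Hu} states that for $R,X\ge1$ and complex numbers $a_u$,
\begin{equation}\label{eq:LS}
\sum_{\Nm\fr\le R}\ \sideset{}{^*}\sum_{\chi\bmod\fr}\Bigl|\sum_{u\in\OO,\ \|u\|\le X}a_u\chi(u)\Bigr|^2\ll(R^2+X^D)\sum|a_u|^2.
\end{equation}
Here $\chi$ runs over the primitive characters of $(\OO/\fr)^\times$, extended by zero. We need three more standard tools. The first is Brun's pure sieve.

\begin{lem}\label{lem:brun}
Let $P\in\{Z,Z'\}$ and $i=\lceil\log P\rceil$. Let $\mathcal A_\fp$ be events indexed by the primes of $F$ of norm at most $P$. For a squarefree product $\fd$ of such primes put $\mathcal A_\fd=\bigcap_{\fp\mid\fd}\mathcal A_\fp$. Suppose that $\delta$ is multiplicative, that $0\le\delta(\fp)\ll1/\Nm\fp$, and that
\[\Pr(\mathcal A_\fd)=\delta(\fd)+O\bigl(\exp(-(\log P)^{5/2})\bigr)\qquad\text{whenever }\Omega(\fd)\le i.\]
Then the probability that no $\mathcal A_\fp$ occurs is $\prod_\fp(1-\delta(\fp))+O(P^{-3})$.
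\end{lem}

\begin{proof}
Bonferroni's inequalities give
\begin{equation}\label{eq:bonf}
\Bigl|\prod_\fp(1-1_{\mathcal A_\fp})-\sum_{\Omega(\fd)<i}\mu(\fd)1_{\mathcal A_\fd}\Bigr|\le\sum_{\Omega(\fd)=i}1_{\mathcal A_\fd}.
\end{equation}
There are $\exp(O(\log^2P))$ terms, and $\sum_{\Omega(\fd)\ge i}\delta(\fd)\le64^{-i}\prod_\fp(1+64\delta(\fp))\ll P^{-3}$.
\end{proof}

The ideals $\fd$ here have norm $\exp(O(\log^2P))$. So the error hypothesis holds for congruence conditions on a variable in a ball or cube of diameter at least $H^{1/2}$ if $P=Z$, or at least $T^{1/2}$ if $P=Z'$. The variable may carry a smooth weight, or be confined to a residue class whose modulus has norm at most $P$.

\begin{lem}\label{lem:pnt}
There are arbitrarily large $T$ with the following property. Let $K\in\{F,E\}$, let $\fa$ be a fixed fractional ideal of $K$, let $\Nm\fq\le P_6$, and let $\alpha$ generate the module $\fa/\fq\fa$. If $T^{1/3}\le X\le T^2$ and $\mathcal C\subset K_\infty$ is a convex set of elements of size at most $X$, then
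\[\sum_{\xi\in\mathcal C\cap(\alpha+\fq\fa)}\vartheta(\xi\fa^{-1})=\frac{\operatorname{vol}(\mathcal C)}{\kappa_K\varphi(\fq)\operatorname{covol}(\fa)}+O\bigl(X^{[K:\Q]}/P_7\bigr).\]
\end{lem}

\begin{proof}
Kai's version of Mitsui's theorem \cite[Theorem 3.1.1]{Kai22} gives this formula for $\Nm\fq\le\exp(c\sqrt{\log X})$, with error $O(X^{[K:\Q]}\exp(-c\sqrt{\log X}))$ for some $c>0$. There is one more term, of size $O(X^{\beta[K:\Q]})$, if a real Hecke character modulo $\fq$ has an exceptional zero $\beta$. We avoid that term by the choice of $T$, as in \cite{Ma}.

By the zero-free region \cite[Theorem 2.3.1]{Kai22}, there is $c'>0$ such that the primitive real characters of $E$ with conductor of norm at most $R$ have, between them, at most one real zero exceeding $1-2c'/\log R$. If this zero exceeds $1-c'/\log R$, increase $R$ until equality holds. We obtain arbitrarily large $R$ for which no such zero exceeds $1-c'/\log R$. Take $\log T=(\log R)^2$; then the extra term is acceptable for $K=E$. The case $K=F$ follows, because a zero of $L(s,\chi)$ in $(0,1)$ is also a zero of $L(s,\chi\circ N_{E/F})$.
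\end{proof}

From now on $T$ is as in Lemma \ref{lem:pnt}. The last tool is Vaughan's decomposition.

\begin{lem}\label{lem:vaughan}
Let $K\in\{F,E\}$. Fix a fractional ideal $\fa$ and a smooth compactly supported function $\Phi$ on $K_\infty^\times$. Let $T\le X\le T^2$ and $2\le U\le X^{[K:\Q]/3}$, and let $u$ be a function on $\fa$. Then $|\sum_{\xi\in\fa}\Phi(\xi/X)u(\xi)\Lambda(\xi\fa^{-1})|$ is at most $\ell^{O(1)}$ times the supremum of the sums
\[\mathrm{(I)}\quad\sum_{\Nm\fm\le U^2}\Bigl|\sum_{\xi\in\fm\fa}\Phi_1(\xi/X)u(\xi)\Bigr|,\qquad\quad
\mathrm{(II)}\quad\Bigl|\sum_{w\in\fa\fb^{-1}}\sum_{z\in\fb}\alpha_w\beta_z\,u(wz)\Bigr|.\]
Here $\Phi_1\in\{\Phi,\Phi\log\Nm\}$, and $\fb$ belongs to a fixed set of ideal class representatives. The coefficients $\alpha,\beta$ are bounded by $1$ and supported on $\|w\|\ll W$, $\|z\|\ll V$, where $VW=X$ and $V,W\gg U^{1/[K:\Q]}$.
\end{lem}

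\begin{proof}
On ideals of norm greater than $U$,
\[\Lambda=\mu_{\le U}*\log\Nm-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).\]
Both functions in parentheses are bounded by $\log\Nm$. The first two terms give (I). In the third, write the argument of $\mu_{>U}$ as $z\fb^{-1}$, where all conjugates of $z$ are $\asymp V$ and $V$ is a power of $2$, and put $w=\xi/z$. Fourier inversion on the group $K_\infty^\times$ separates the variables in $\Phi(wz/X)$ at bounded cost.
\end{proof}

\subsection{Reduction to two propositions}\label{sec:reduction}
Choose $c_0,r_0\in\Z[1/N]$ with $(c_0,r_0)\in\mathcal U_p$ for all $p\mid N$ and $L_0=B(r_0,1)c_0+A(r_0,1)\ne0$. Let $M$ be a high power of $N$, and substitute
\[x\mapsto Mx+c_0ey^2,\qquad s\mapsto Ms+r_0e.\]
The conditions at $p\mid N$ then hold whenever the new variables lie in $\OO$ and $ey$ is prime to $N$. The polynomial $Q$ becomes $M^2N_{E/F}(x+ey^2\omega)$, where $\omega=(c_0+\sqrt d)/M$. The fractional ideal $\fc=\OO_E+\omega\OO_E$ is supported on primes dividing $N$. The polynomial $L$ keeps its shape, and it is $p$-adically close to $L_0e^jy^2$ for $p\mid N$. We divide it by the part of $L_0$ supported on $N$, and rename the result $L=B(s,e)x+A(s,e)y^2$. For large $M$ the new forms $A,B$ have integer coefficients, and the following hold.
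\begin{enumerate}
\item[(a)] For each prime $\fp$ of $F$ there is $x\in\OO$ with $(x+\omega)\fc^{-1}$ prime to $\fp$. (If $\fp\mid N$, take $x=0$. Otherwise at most two classes are excluded, and $\Nm\fp>2$.)
\item[(b)] If $p\mid N$, then $L$ is a nonzero constant multiple of $e^jy^2$ modulo $p$. If $p\nmid N$, then $p>2j$ and $A,B$ have no common zero in $\mathbb P^1(\overline{\mathbb F}_p)$.
\end{enumerate}
Choose $u_0,v_0\in\R$ with $(Mu_0+c_0,Mv_0+r_0)\in\mathcal U_\infty$ and such that
\[u_0+\omega\in E_\infty^\times,\qquad B(v_0,1)\in F_\infty^\times,\qquad B(v_0,1)u_0+A(v_0,1)\in F_\infty^\times.\]
Fix $\varepsilon_0>0$ so that all four conditions persist within distance $3\varepsilon_0$ of $(u_0,v_0)$ in $F_\infty^2$. Fix a smooth $\phi\ge0$ on $F_\infty$, supported within $\varepsilon_0$ of $u_0$, with $\phi(u_0)>0$. Define subsets of $\OO$ by
\begin{gather*}
\mathcal E=\{e\ Z\text{-rough}:\|e/H-1\|<\eta\},\qquad \mathcal Y=\{y\text{ prime}:\|y/Y-1\|<\eta\},\\
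\mathcal S_e=\{s:\|s/H-v_0\|<\varepsilon_0,\ (s,e)=1\}.
\end{gather*}
Lemmas \ref{lem:brun} and \ref{lem:pnt} give $|\mathcal E|\gtrapprox H^D$ and $|\mathcal Y|\gtrapprox Y^D$. Distinct elements of $\mathcal E$, or of $\mathcal Y$, generate distinct ideals, since their ratio is close to $1$ at all infinite places. Choose $e\in\mathcal E$ and $y\in\mathcal Y$ uniformly, and $x\in\OO$ with probability proportional to $\phi(x/T)$, all independently.

\begin{prop}\label{prop:quadratic}
The ideal $N_{E/F}((x+ey^2\omega)\fc^{-1})$ is prime with probability $\gg\ell^{-2}$.
\end{prop}

\begin{prop}\label{prop:linear}
The probability that $L$ fails to be prime for every $s\in\mathcal S_e$ is negligible.
\end{prop}

For large $T$ these give $x,y,s,e$ for which both the ideal and $L$ are prime. Both have large norm, so they remain prime in $\OO[1/N]$. The condition at infinity holds by the choice of $\varepsilon_0$. Thus Theorem \ref{thm:primes} follows from the two propositions.

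\section{The quadratic polynomial: proof of Proposition \ref{prop:quadratic}}\label{sec:quadratic}

Let $\sigma$ be the distribution of $b=ey^2$, and let $\nu$ be the uniform distribution on the $Z$-rough $b\in\OO$ with $\|b/T-1\|<\eta$. We compare these two. Put $f=\sigma-\nu$ and $\rho=\sigma+\nu$, extended by zero to $F$. Every $b$ in the support of $\rho$ is $Z$-rough and satisfies $\|b/T-1\|\ll\eta$.

For an ideal $\fh$ write $\rho[\fh]=\sum_{b\in\fh}\rho(b)$, and similarly for $\sigma,\nu,f$. Then $\nu[\fh]\lessapprox1/\Nm\fh$. If $\sigma[\fh]\ne0$, then $\fh=\fh_1y^i$, where $\fh_1$ divides an element of $\mathcal E$, $y\in\mathcal Y$ and $0\le i\le2$. We have $\sigma[\fh]\lessapprox1/\Nm\fh_1$ if $i=0$, and $\sigma[\fh]\lessapprox Y^{-D}/\Nm\fh_1$ otherwise. Finally $\rho[\fh]=0$ if $1<\Nm\fh\le Z$. It follows that
\begin{equation}\label{eq:rho}
\max_{\fh\ne\OO}\rho[\fh]\lessapprox Z^{-1},\qquad\sum_{\fh\ne\OO}\rho[\fh]^2\lessapprox Z^{-1},\qquad\sum_\fh\Nm\fh\,\rho[\fh]^2\lessapprox Y^D.
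\end{equation}

\subsection{Character sums}
Write $\widehat f(\chi)=\sum_bf(b)\chi(b)$, and similarly for other functions.

\begin{lem}\label{lem:fourth}
For $1\le R_0\ll T^D$ we have $\sum_{\Nm\fq\le R_0}\sum_{\chi\bmod\fq}|\widehat f(\chi)|^4\lessapprox R_0Z^{-1/100}$.
\end{lem}

\begin{proof}
Write $\fq=\fr\fk$, where $\fr$ is the conductor of $\chi$. A subscript $\fk$ will denote restriction to elements prime to $\fk$. When $R/2<\Nm\fr\le R$, there are $O(R_0/R)$ choices of $\fk$. So it suffices to prove that
\begin{equation}\label{eq:M}
\mathcal M(f):=\frac1R\sum_{R/2<\Nm\fr\le R}\ \sideset{}{^*}\sum_{\chi\bmod\fr}|\widehat{f_\fk}(\chi)|^4\lessapprox Z^{-1/100}
\end{equation}
for $1\le R\ll T^D$ and $\Nm\fk\ll T^D$.

\emph{The range $R\le Z$.} By Lemma \ref{lem:brun}, $e$ and $\nu$ are equidistributed in the reduced classes modulo $\fr$, up to a factor $1+O(1/Z)$. So $\widehat f(\chi)\ll1/Z$ for $\fr\ne\OO$. For $\fr=\OO$ we have $\widehat f(\chi)=0$. Since $\fk$ has $O(\ell)$ prime factors, \eqref{eq:rho} gives $|\widehat{f_\fk}(\chi)|\lessapprox1/Z$. Thus $\mathcal M(f)\lessapprox RZ^{-4}$, which suffices.

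For $R>Z$ we treat $\nu$ and $\sigma$ separately. Apply \eqref{eq:LS} to the multiplicative convolution of $\nu_\fk$ with itself. By \eqref{eq:energy},
\[\mathcal M(\nu)\lessapprox R^{-1}(R^2+T^{2D})T^{-2D}\ll1/Z.\]

\emph{The range $R\ge Y^{2D}Z^{1/100}$.} The equation $e_1e_2(y_1y_2)^2=e_3e_4(y_3y_4)^2$ forces $\{y_1,y_2\}=\{y_3,y_4\}$ and $e_1e_2=e_3e_4$. By \eqref{eq:energy} it has probability $\lessapprox(HY)^{-2D}$. So \eqref{eq:LS} gives
\[\mathcal M(\sigma)\lessapprox R^{-1}T^{2D}(HY)^{-2D}=Y^{2D}/R\le Z^{-1/100}.\]

\emph{The range $Z<R<Y^{2D}Z^{1/100}$.} We have $\widehat{\sigma_\fk}(\chi)=S_1(\chi)S_2(\chi^2)$, where
\[S_1(\chi)=\EE_e\,1_{(e,\fk)=1}\chi(e),\qquad S_2(\chi)=\EE_y\,1_{(y,\fk)=1}\chi(y).\]
Given $y_1,y_2$, the congruence $y_3y_4\equiv y_1y_2\pmod\fr$ allows $O(1+Y^{2D}/\Nm\fr)$ values of $y_3y_4$, each attained at most twice. The map $\chi\mapsto\chi^2$ has fibers of size $O(\tau(\fr))$. By orthogonality,
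\[\sum_{\chi\bmod\fr}|S_2(\chi^2)|^4\lessapprox\tau(\fr)(1+R/Y^{2D})\ll\tau(\fr)Z^{1/100}.\]
So the characters with $|S_1(\chi)|\le Z^{-1/100}$ contribute $\lessapprox Z^{-3/100}$ to $\mathcal M(\sigma)$.

It remains to show that the number $J$ of other primitive characters is at most $R^{1/2}$, for then they contribute at most $Z^{-1/2}$. Let $i\ge1$ be least with $H^{iD}\ge R^2$. A product of $i$ elements of $\mathcal E$ has size at most $(2H)^i$ and at most $\Omega_0=iD\log(2H)/\log Z$ prime factors. It therefore has at most $i^{\Omega_0}$ representations as such a product. Applying \eqref{eq:LS} to $S_1(\chi)^i$ gives
\[J\ll Z^{i/50}(2H)^{iD}|\mathcal E|^{-i}\,i^{\Omega_0}\le\bigl(Z^{1/50}P_2^{O(1)}\bigr)^i\,i^{\Omega_0}.\]
If $i=1$, this gives $J\le Z^{1/2}\le R^{1/2}$. If $i\ge2$, then $H^{iD}\le R^4$ and $\log i\ll\log\ell=o(\log Z)$, so $J\le H^{o(i)}=R^{o(1)}$. This proves \eqref{eq:M}.
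\end{proof}

\subsection{A bilinear estimate}
Fix a positive integer $M_0$. Let $VW=T$ with $(T/P_1)^{1/4}\ll V\le W$. In this subsection $w,z,z_1,z_2$ are column vectors in $\OO^2$ with $\|w\|\ll W$ and $\|z\|,\|z_i\|\ll V$.

\begin{lem}\label{lem:count}
Let $\Delta\in\OO$, and let $b_1,b_2$ lie in the support of $\rho$. The number of triples $(w,z_1,z_2)$ with
\begin{equation}\label{eq:minors}
\det(w,z_1)=M_0b_1,\qquad\det(w,z_2)=M_0b_2,\qquad\det(z_1,z_2)=\Delta
\end{equation}
is $\ll\sum_{\fh\mid(\Delta,b_1,b_2)}\Nm\fh$.
\end{lem}

\begin{proof}
The minors \eqref{eq:minors} determine the saturation in $\OO^3$ of the row module of the matrix $(w\ z_1\ z_2)$. The row module has index ideal $\fg=(\Delta,M_0b_1,M_0b_2)$ in its saturation. A projective module of rank two has $\sum_{\fh\mid\fg}\Nm\fh$ submodules with this index ideal, and removing $M_0$ changes this sum by a bounded factor.

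Two matrices with the same row module differ by left multiplication by some $\gamma\in\mathrm{GL}_2(\OO)$. For each of them, at every infinite place, $(w/W\ \ z_1/V)$ has bounded entries and determinant $M_0b_1/T\asymp1$. So $\gamma$ has bounded entries, and there are $O(1)$ choices for it.
\end{proof}

\begin{lem}\label{lem:bilinear}
If $|\alpha_w|,|\beta_z|\le1$, then $\sum_{w,z}\alpha_w\beta_zf(\det(w,z)/M_0)\ll T^DP_1^{-1/2}$.
\end{lem}

\begin{proof}
Fix a smooth compactly supported $\Psi\ge0$ on $F_\infty^2$ with $\Psi(w/W)\ge1$ on the range of $w$. By the Cauchy--Schwarz inequality it suffices to prove that
\[\Sigma:=\sum_{w,z_1,z_2}\Psi(w/W)\beta_{z_1}\overline{\beta_{z_2}}f(b_1)f(b_2)\ll V^{2D}/P_1,\]
where $b_1,b_2,\Delta$ are defined by \eqref{eq:minors}. Note that $\|\Delta\|\ll V^2$.

Give each triple the mass $\rho(b_1)\rho(b_2)$. By Lemma \ref{lem:count} and \eqref{eq:rho}, the triples with $\Delta=0$ have total mass $\lessapprox Y^D\ll V^{2D}(P_1/H)^{D/2}$. For $\Delta\ne0$, the terms $\fh\ne\OO$ of Lemma \ref{lem:count} contribute $\ll V^{2D}\sum_{\fh\neq\OO}\rho[\fh]^2\lessapprox V^{2D}/Z$ in all. The term $\fh=\OO$ just counts the possible $\Delta$ for each $b_1,b_2$. Thus all triples together have mass $O(V^{2D})$. Likewise, at a cost $O(V^{2D}/P_1)$ we may restrict to the triples with
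\begin{equation}\label{eq:good}
|\Delta|_v\ge V^2/P_1\text{ at every infinite place }v,\qquad(\Delta,b_1b_2)=1.
\end{equation}
For the second condition we use that $b_1b_2$ has $O(\ell)$ prime factors, all of norm greater than $Z$.

For these triples $w=M_0(b_2z_1-b_1z_2)/\Delta$. Replacing $b_1$ and $b_2$ by $T$ in this formula changes $w/W$ by $O(\eta P_1)$. At a further cost $O(\eta P_1V^{2D})$, we may therefore replace $\Psi(w/W)$ by a bounded factor that depends only on $z_1,z_2$. We may then sum over all $w\in\OO^2$, since $\|w\|\ll W$ holds automatically whenever this factor and $f(b_1)f(b_2)$ are nonzero.

Let $\Gamma'\subset\OO^2$ be the row module of $(z_1\ z_2)$, and put $\Gamma=\{b\in\OO^2:M_0b\in\Gamma'\}$. The pairs $(b_1,b_2)\in\OO^2$ that arise from some $w$ are those in $\Gamma$, and each arises once. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\ll\frac{V^{2D}}{P_1}+\sum_{z_1,z_2}\Bigl|\sum_{\substack{(b_1,b_2)\in\Gamma\\(b_1b_2,\Delta)=1}}f(b_1)f(b_2)\Bigr|,
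\end{equation}
where $z_1,z_2$ satisfy the first condition in \eqref{eq:good}.

We have $\Gamma\supset\Delta\OO^2$. If the inner sum is nonempty, it follows that $\Gamma=\{b:b_2\equiv\lambda b_1\pmod\fq\}$ for some $\fq\mid\Delta$ and $\lambda\in(\OO/\fq)^\times$. The inclusions $M_0\Gamma\subset\Gamma'\subset\Gamma$ show that $\Delta\fq^{-1}$ has bounded norm. So a $Z$-rough element is prime to $\Delta$ if and only if it is prime to $\fq$, and the inner sum equals
\[\mathcal K(\fq,\lambda)=\frac1{\varphi(\fq)}\sum_{\chi\bmod\fq}|\widehat f(\chi)|^2\chi(\lambda).\]
The same inclusions show that $(\fq,\lambda)$ determines $\Gamma'$ up to $O(1)$ choices. Two matrices $(z_1\ z_2)$ with the same $\Gamma'$ differ by an element of $\mathrm{GL}_2(\OO)$, whose entries have size $O(P_1)$ by \eqref{eq:good}. Each $(\fq,\lambda)$ therefore occurs $O(P_1^{4D})$ times in \eqref{eq:Sigma}. By Cauchy--Schwarz, Parseval's identity and Lemma \ref{lem:fourth},
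\[\sum_{\Nm\fq\ll V^{2D}}\sum_\lambda|\mathcal K(\fq,\lambda)|\le\sum_{\Nm\fq\ll V^{2D}}\Bigl(\sum_{\chi\bmod\fq}|\widehat f(\chi)|^4\Bigr)^{1/2}\lessapprox V^{2D}Z^{-1/200}.\]
The lemma applies because $V^2\le T$. This proves the bound for $\Sigma$.
\end{proof}

\subsection{Conclusion}
For $u\in\{\sigma,\nu,f\}$ put
\[\Pi(u)=T^{-D}\sum_{x,b\in\OO}\phi(x/T)u(b)\Lambda((x+b\omega)\fc^{-1}).\]
We first show that $\Pi(f)$ is negligible. Apply Lemma \ref{lem:vaughan} with $K=E$, $\fa=\fc$, $X=T$ and $U=(T/P_1)^{D/2}$. The function on $\fc$ is $x+b\omega\mapsto f(b)$ on $\OO+\OO\omega$, and zero elsewhere. The weight is $\Phi(x+b\omega)=\phi(x)\phi_1(b)$, where $\phi_1$ is smooth, equals $1$ near $1$ and has small support.

In a sum of type (II), the condition $wz\in\OO+\OO\omega$ depends only on the classes of $w$ and $z$ to a fixed modulus, so we split into these classes. The $\omega$-coordinate of $wz$ is a nondegenerate $F$-bilinear form on $E$. In suitable bases both lattices lie in $\OO^2$ and this form is $\det(w,z)/M_0$, with $M_0$ a fixed positive integer. By symmetry we may assume $V\le W$. Lemma \ref{lem:bilinear} bounds the sum by $O(T^DP_1^{-1/2})$.

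For a sum of type (I), put $\fm'=\fm\fc\cap\OO$ and $\fm''=\{b\in\OO:b\omega\in\OO+\fm\fc\}$. Then $\Nm\fm'\le\Nm\fm\le(T/P_1)^D$. The $x\in\OO$ with $x+b\omega\in\fm\fc$ form a coset of $\fm'$ if $b\in\fm''$, and there are none otherwise. For $b$ in the support of $\rho$, the sum of $\Phi_1((x+b\omega)/T)$ over such a coset is $(I+O(1/P_1))T^D/\Nm\fm'$, where $I$ is a constant. By \eqref{eq:rho} and $f[\OO]=0$, we have $|f[\fm'']|\lessapprox1/Z$. So the term of $\fm$ is $O(T^D/(P_1\Nm\fm'))$. Since $\fm$ divides $\fm'\fc^{-1}$, each $\fm'$ arises from $O(\tau(\fm')^2)$ ideals $\fm$. The whole sum is thus $O(T^D\ell^{O(1)}/P_1)$, and $\Pi(f)$ is negligible.

Next we show that $\Pi(\nu)\gg1/\ell$. Give the weight $\vartheta((x+b\omega)\fc^{-1})$ to each $(x,b)\in\OO^2$ with $\|b/T-1\|<\eta$ and with $x/T$ in a fixed small ball about $u_0$. Fix a positive integer $M_1$ with $M_1\fc\subset\OO+\OO\omega$, and apply Lemma \ref{lem:pnt} with the moduli $M_1\fd\OO_E$, where $\fd$ is as in Lemma \ref{lem:brun} for $P=Z$. By property (a), the total weight is $\gg(\eta T^2)^D$. By the Chinese Remainder Theorem, the proportion of the weight on which $\fd\mid b$ is $\prod_{\fp\mid\fd}\delta(\fp)+O(1/P_6)$. Here $\delta(\fp)$ is the proportion of pairs with $b\equiv0$ among the pairs $(x,b)$ modulo $\fp$ for which $(x+b\omega)\fc^{-1}$ is prime to $\fp$. This set of pairs is stable under scaling, so (a) gives $\delta(\fp)\le1/2$. Also $\delta(\fp)\ll1/\Nm\fp$. Lemma \ref{lem:brun} now gives $\Pi(\nu)\gg(\log Z)^{-O(1)}\gg1/\ell$.

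It follows that $\Pi(\sigma)\gg1/\ell$. If a prime power ideal of $E$ has non-prime relative norm, then its absolute norm is a proper power of a rational prime. Only $O(T^D\ell)$ elements $x+b\omega$ in our range give such ideals. They contribute $O(\ell^2\max\sigma)$ to $\Pi(\sigma)$, which is negligible. Since $\Lambda\ll\ell$ in our range, Proposition \ref{prop:quadratic} follows.\qed

\section{The linear polynomial: proof of Proposition \ref{prop:linear}}\label{sec:linear}

We use a second moment argument. For $P\in\{Z,Z'\}$, let $\Lambda_P$ be the Cram\'er model
\[\Lambda_P(u)=\kappa_F^{-1}\prod_{\Nm\fp\le P}(1-1/\Nm\fp)^{-1}\cdot1_{u\text{ is }P\text{-rough}}\ll\ell.\]
Put $X=H^{j-1}T$. By the choices in \S\ref{sec:reduction}, $L/X$ stays in a fixed compact subset of $F_\infty^\times$. Fix a smooth compactly supported real function $\Phi$ on $F_\infty^\times$ that equals $1$ there. Set
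\[h(u)=\Phi(u/X)\bigl(\vartheta(u)-\Lambda_{Z'}(u)\bigr),\qquad\widehat h(\psi)=\sum_{u\in\OO}h(u)\psi(u),\]
where $\psi$ is a character of the additive group $\OO$. The next lemma is an estimate of Vinogradov's type; much more general ones are in \cite{Kai23}. We prove it for our parameters.

\begin{lem}\label{lem:fourier}
There is a constant $c>0$ such that $\widehat h(\psi)\ll X^DZ'^{-c}$ for all $\psi$.
\end{lem}

\begin{proof}
Call $\psi$ \emph{major} if there is an integer $1\le q\le Z'^{1/D}$ with $|\psi(qu)-1|\le Z'/X$ for all $u$ in a fixed $\Z$-basis of $\OO$. For such $\psi$, split the sum according to classes modulo $q$ and cubes of side $X/Z'^2$. On each piece $\Phi(u/X)\psi(u)$ is constant up to $O(1/Z')$. If the class is not reduced, then $\vartheta$ and $\Lambda_{Z'}$ vanish on the piece. If it is reduced, both have mean $q^D/(\kappa_F\varphi(q\OO))+O(1/Z')$, by Lemmas \ref{lem:pnt} and \ref{lem:brun}. So $\widehat h(\psi)\ll X^D\ell/Z'$.

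Now put $\varepsilon=Z'^{-c}$, and suppose that the contribution of $\vartheta$ or of $\Lambda_{Z'}$ to $\widehat h(\psi)$ exceeds $\varepsilon X^D$ in absolute value. It suffices to show that $\psi$ is major when $c$ is small. We replace $\vartheta$ by $\Lambda$, with error $O(X^{D/2}\ell^2)$, and use Lemma \ref{lem:vaughan} with $U=X^{D/3}$. For $\Lambda_{Z'}$ we use \eqref{eq:bonf}, whose right side contributes $O(X^D/Z'^2)$. Either way, some sum of type (I) or (II) for the function $\psi$ exceeds $\varepsilon^2X^D$.

Let $(z_i)$ and $(w_{i'})$ be fixed $\Z$-bases of $\fb$ and $\fb^{-1}$. A smooth sum $S$ of $\psi(wz)$ over $z\in\fb$ of size $O(V)$ satisfies $|\psi(wz_i)-1|\,|S|\ll V^{D-1}$, as we see by shifting $z$ by $z_i$. In type (I), restrict $\fm$ to one ideal class and one dyadic range, write $\fm=w\fb$ with all conjugates of $w$ of order $W\ll X^{2/3}$, and put $V=X/W$. In type (II), apply Cauchy--Schwarz in $z$ with a smooth majorant, and let $w$ be the difference of the two resulting variables. In both cases we find at least $\varepsilon^{O(1)}W^D$ nonzero $w\in\fb^{-1}$ of size $O(W)$ such that
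\[|\psi(wz_i)-1|\le\varepsilon^{-O(1)}/V\quad\text{for all }i.\]
Here $VW=X$ and $V\gg X^{1/3}$.

Let $C$ be a large constant. If $W\le\varepsilon^{-C}$, take one such $w$ and put $q=\Nm(w\fb)\le\varepsilon^{-O(1)}$. For each basis element $u$ of $\OO$, the element $qu$ is an integer combination of the $wz_i$ with coefficients at most $\varepsilon^{-O(1)}$. So $|\psi(qu)-1|\le\varepsilon^{-O(1)}/X$.

If $W>\varepsilon^{-C}$, choose a line parallel to $w_{i'}$ containing many of our $w$, and take differences. This gives at least $\varepsilon^{O(1)}W$ integers $1\le a\ll W$ with $|\psi(aw_{i'}z_i)-1|\le\varepsilon^{-O(1)}/V$. We apply Vinogradov's lemma \cite[Lemma 3.2]{GT}: if $a\theta$ lies in an interval of length $\beta\le\delta/2$ modulo $1$ for at least $\delta W$ integers $1\le a\le W$, with $W\ge\delta^{-2}$, then $q\theta$ is within $O(\beta\delta^{-O(1)}/W)$ of an integer for some $1\le q\ll\delta^{-O(1)}$. Multiplying the resulting integers over all $i,i'$, we get $q\le\varepsilon^{-O(1)}$ with $|\psi(qw_{i'}z_i)-1|\le\varepsilon^{-O(1)}/X$ for all $i,i'$. The products $w_{i'}z_i$ span $\OO$ over $\Z$.

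In both cases $\psi$ is major if $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Fix $e\in\mathcal E$, and let $\EE_s$ be the average over $\mathcal S_e$. All bounds will be uniform in $e$.

We first claim that $\EE_s\Lambda_Z(L)\gg1/\ell$ for all $x,y$. Let $\Nm\fp\le Z$, so that $\fp\nmid ey$. If $\fp\mid N$, then $\fp\nmid L$ by (b). If $\fp\nmid N$, then $L$ is a nonzero polynomial in $s$ modulo $\fp$; otherwise $B$ would divide $A$ modulo $\fp$, contrary to (b). So it vanishes on a proportion at most $j/\Nm\fp<1/2$ of the classes. By Lemma \ref{lem:brun}, $L$ is $Z$-rough for a proportion $\gg(\log Z)^{-O(1)}$ of the $s$ with $\|s/H-v_0\|<\varepsilon_0$. The condition $(s,e)=1$ removes a proportion $O(\ell/Z)$. This proves the claim.

The probability to be bounded is therefore $\ll\ell^2\,\EE_{x,y}|\EE_s(\vartheta-\Lambda_Z)(L)|^2$. It suffices to show that
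\begin{equation}\label{eq:var}
\EE_{x,y}\bigl|\EE_s(\Lambda_{Z'}-\Lambda_Z)(L)\bigr|^2\qquad\text{and}\qquad\EE_{x,y}\bigl|\EE_sh(L)\bigr|^2
\end{equation}
are negligible. Expand the squares as averages over $s_1,s_2\in\mathcal S_e$. Write $L_i=B_ix+A_iy^2$ for the value of $L$ at $s_i$, and put $C_0=A_1B_2-A_2B_1$. Then $B_1B_2\ne0$. For each $s_1$ there are at most $j$ values of $s_2$ with $C_0=0$, and these pairs contribute negligibly. So fix $s_1,s_2$ with $C_0\ne0$.

For the first quantity in \eqref{eq:var}, fix $y$ as well and let $Z_1,Z_2\in\{Z,Z'\}$. No $L_i$ vanishes identically in $x$ modulo a prime of norm at most $Z'$. This follows from (b), from $(s_i,e)=1$, and from the fact that $y$ is a prime of larger norm. By Lemma \ref{lem:brun},
\[\EE_x\Lambda_{Z_1}(L_1)\Lambda_{Z_2}(L_2)=\kappa_F^{-2}\prod_{\Nm\fp\le Z'}\beta_\fp+O(1/Z'),\qquad\beta_\fp=\frac{1-\delta(\fp)}{\prod_{i:Z_i\ge\Nm\fp}(1-1/\Nm\fp)}.\]
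Here $\delta(\fp)\le2/\Nm\fp$ is the proportion of $x$ modulo $\fp$ for which $\fp$ divides some $L_i$ with $Z_i\ge\Nm\fp$. For $\Nm\fp\le Z$, the factor $\beta_\fp$ does not depend on $Z_1,Z_2$. For $\Nm\fp>Z$ it is $1+O(\Nm\fp^{-2})$, except at the $O(\ell)$ primes dividing $B_1B_2C_0$, where it is $1+O(1/Z)$. So the four averages agree up to $O(\ell^3/Z)$, and the first quantity is negligible.

For the second quantity we must bound $J=\EE_{x,y}h(L_1)h(L_2)$. By Fourier inversion, $\phi(x/T)$ is an integral of additive characters $\psi_0(x)$ against a measure of bounded variation. As $x$ runs over $\OO$, the pair $(u_1,u_2)=(L_1,L_2)$ runs over the solutions of
\[u_1\equiv A_1y^2\pmod{B_1},\qquad B_2u_1-B_1u_2=C_0y^2.\]
We detect the congruence, together with the factor $\psi_0(x)$, by averaging $\psi_1(u_1-A_1y^2)$ over the characters $\psi_1$ with $\psi_1(B_1x)=\psi_0(x)$ for all $x$. We detect the equation by integrating over the dual group of $\OO$. Writing $\psi^b(u)=\psi(bu)$, we obtain
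\[T^D|J|\ll\sup_{\psi_1}\int\bigl|\widehat h(\psi_1\psi^{B_2})\bigr|\,\bigl|\widehat h(\psi^{-B_1})\bigr|\,\bigl|\EE_y\psi_1(-A_1y^2)\psi(-C_0y^2)\bigr|\,d\psi.\]
For $b\ne0$, the map $\psi\mapsto\psi^b$ preserves Haar measure. Parseval's identity and Lemma \ref{lem:fourier} give
\[\|\widehat h\|_2\ll\ell X^{D/2},\qquad\|\widehat h\|_4\ll\ell X^{3D/4}Z'^{-c/2}.\]
The fourth moment of the last factor is at most the probability that $(y_1-y_2)(y_1+y_2)=(y_3-y_4)(y_3+y_4)$, which is $\lessapprox Y^{-2D}$ by \eqref{eq:energy}. H\"older's inequality with exponents $4,2,4$ now gives
\[|J|\lessapprox T^{-D}X^{5D/4}Y^{-D/2}Z'^{-c/2}=H^{O(1)}Z'^{-c/2},\]
which is negligible. This proves Proposition \ref{prop:linear}, and with it Theorems \ref{thm:primes}, \ref{thm:An} and \ref{thm:main}.
\end{proof}

\begin{thebibliography}{Kai23}

\bibitem[BM09]{BM} N. Boston and N. Markin, \emph{The fewest primes ramified in a $G$-extension of $\Q$}, Ann. Sci. Math. Qu\'ebec 33 (2009), 145--154.

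\bibitem[BS20]{BS} L. Bary-Soroker and T. M. Schlank, \emph{Sieves and the minimal ramification problem}, J. Inst. Math. Jussieu 19 (2020), 919--945.

\bibitem[En24]{En} A. Entin, \emph{Automorphism groups of finite extensions of fields and the minimal ramification problem}, arXiv:2408.12441.

\bibitem[ET24]{ET} A. Entin and C. Tsang, \emph{Normalizer quotients of symmetric groups and inner holomorphs}, arXiv:2408.07133.

\bibitem[FI98]{FI98} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. 148 (1998), 945--1040.

\bibitem[FI22]{FI22} J. Friedlander and H. Iwaniec, \emph{Coordinate distribution of Gaussian primes}, J. Eur. Math. Soc. 24 (2022), 737--772.

\bibitem[FJ08]{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[FK78]{FK} E. Fried and J. Koll\'ar, \emph{Automorphism groups of algebraic number fields}, Math. Z. 163 (1978), 121--123.

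\bibitem[Fr80]{Fr} M. Fried, \emph{A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. 80 (1980), 386--388.

\bibitem[GT12]{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem[HB01]{HB} D. R. Heath-Brown, \emph{Primes represented by $x^3+2y^3$}, Acta Math. 186 (2001), 1--84.

\bibitem[HL17]{HL} D. R. Heath-Brown and X. Li, \emph{Prime values of $a^2+p^4$}, Invent. Math. 208 (2017), 441--499.

\bibitem[Hu68]{Hu} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968), 178--187.

\bibitem[Kai22]{Kai22} W. Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

\bibitem[Kai23]{Kai23} W. Kai, \emph{Linear patterns of prime elements in number fields}, arXiv:2306.16983.

\bibitem[Ma81]{Ma} H. Maier, \emph{Chains of large gaps between consecutive primes}, Adv. Math. 39 (1981), 257--269.

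\bibitem[Me23]{Me} J. Merikoski, \emph{On Gaussian primes in sparse sets}, arXiv:2302.11331.

\bibitem[Se08]{Se} J.-P. Serre, \emph{Topics in Galois Theory}, 2nd ed., A K Peters, 2008.

\bibitem[Ta80]{Ta} T. Takahashi, \emph{On automorphism groups of global fields}, S\=ugaku 32 (1980), 159--160.

\bibitem[Xi21]{Xi} S. Y. Xiao, \emph{Prime values of $f(a,b^2)$ and $f(a,p^2)$, $f$ quadratic}, arXiv:2111.04136.

\end{thebibliography}

\end{document}
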